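\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}

\newcommand{\ba}{\backslash}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\Con}{Con}

\begin{document}
\sloppy

\title{How small are the small sets of a tangle?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B35}

\begin{abstract}
Brettell, Jowett, Oxley, Semple and Whittle proved that a tangle of order $k\geq 4$ in a matroid survives, with its breadth intact, in a weakly $4$-connected minor. They conjectured that, in a minimal minor preserving the tangle and its breadth, every separation of connectivity $t\leq k-2$ has a side with at most $(3^t-1)/2$ elements. We prove the bound $O(\alpha^t)$ for an absolute constant $\alpha<3$. Hence the conjectured bound holds for all but finitely many $t$, with an exponential factor to spare. If the breadth is at least $3k-5$, then the base can be taken to be less than $2$.
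\end{abstract}

\maketitle

\section{Introduction}

The definitions that we need from the theory of tangles are collected in Section~\ref{prelim}.

A tangle of order $k$, a notion due to Robertson and Seymour \cite{RS91}, selects a ``small'' side of every separation of connectivity at most $k-2$. Such a side may contain nearly all of the matroid, but one can hope to make it truly small by moving to a minor. Brettell, Jowett, Oxley, Semple and Whittle \cite{BJOSW} did this for separations of connectivity at most two. They measure a tangle $\cT$ by its {\em breadth}, the largest size of a spanning uniform restriction of its tangle matroid. They say that $\cT$ {\em generates} a tangle $\cT'$ in a minor $N$ if $\cT'$ is the only tangle of the same order in $N$ that contains $A\cap E(N)$ for all $A\in\cT$. Their main theorem is that every tangle of order at least four generates a tangle of equal breadth in a {\em weakly $4$-connected} minor, that is, a $3$-connected minor in which each separation of connectivity two has a side with at most four elements.

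What can be achieved for the separations of higher connectivity? A tangle is {\em breadth-critical} if every tangle that it generates in a proper minor has smaller breadth. It is conjectured in \cite[Conjecture~11.1]{BJOSW} that, in a matroid with a breadth-critical tangle of order $k$, every separation of connectivity $t\leq k-2$ has a side whose size is bounded by a function of $t$. The stronger \cite[Conjecture~11.2]{BJOSW} proposes the bound $(3^t-1)/2$. Li and Chen \cite{LC} recently proved the first conjecture, with a bound that is doubly exponential in $t$. Our main theorem gives a bound that grows more slowly than the one in the second.

\begin{theorem}
\label{main}
There are constants $C$, $\alpha<3$ and $\beta<2$ with the following property. Every tangle $\cT$ of order $k\geq 4$ in a matroid $M$ generates a tangle $\cT'$ of the same order and breadth in a weakly $4$-connected minor $N$ of $M$ such that
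\[
|W|\leq C\alpha^{\lm_N(W)}\quad\text{for all } W\in\cT'.
\]
If the breadth of $\cT$ is at least $3k-5$, then this holds with $\beta$ in place of $\alpha$.
\end{theorem}

Any minor in which $\cT'$ is breadth-critical will serve as $N$. This gives the conjectured bound for all large $t$.

\begin{corollary}
\label{conj}
There is an absolute constant $t_0$ such that, if a matroid $M$ has a breadth-critical tangle of order $k$, and $(X,Y)$ is a partition of $E(M)$ with $\lm(X)=t$ where $t_0\leq t\leq k-2$, then $\min\{|X|,|Y|\}\leq (3^t-1)/2$.
\end{corollary}

The cases $t\leq 2$ are proved in \cite{BJOSW}. We do not settle the finitely many cases with $3\leq t<t_0$.

There is also a consequence for $k$-connected sets, which strengthens \cite[Theorem~1.2]{BJOSW}. Here $Z$ is {\em $k$-connected} if $\lm(A)\geq\min\{|A\cap Z|,|Z-A|,k-1\}$ for every set $A$.

\begin{corollary}
\label{sets}
Let $k\geq 4$ and $n\geq 3k-5$. A matroid with an $n$-element $k$-connected set has a weakly $4$-connected minor with such a set in which every separation of connectivity $t\leq k-2$ has a side with at most $C\beta^t$ elements.
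\end{corollary}

The proof runs as follows. Section~\ref{cells} introduces {\em cells}, which record the damage done to connectivity by removing an element. In Section~\ref{small} we show that a small set of a breadth-critical tangle has a large subset, of no greater connectivity, that is covered by three cells whichever element is deleted or contracted. Sections~\ref{covers} and~\ref{size} bound the size of such a set by counting covers by three hyperplanes in an associated matroid. If the set were too large, one of its dense subsets would have exponentially many covers, supplied by the elements outside that subset. The elements inside it, however, supply hyperplanes to which we can pass while losing at most one cover. These two facts turn out to be incompatible. Section~\ref{proof} assembles the proof, and Section~\ref{discussion} contains a further application and some open questions.

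Other recent work concerns the remaining conjectures of \cite{BJOSW}. Chen and Li \cite{CL} gave counterexamples to two of them. Brettell, Carmesin, Huynh, Kroeker, Lehner and Whittle \cite{BCHKLW} obtained internally $4$-connected minors from $4$-tangles of large breadth, at the cost of some breadth.

\section{Preliminaries}
\label{prelim}

Our terminology is that of Oxley \cite{O11}. We write $X\cup e$ and $X-e$ for $X\cup\{e\}$ and $X-\{e\}$, and parts of partitions may be empty. Throughout, $M$ is a matroid on $E$ with connectivity function $\lm(X)=r_M(X)+r_M(E-X)-r(M)$. This function is symmetric, submodular and invariant under duality. The first two properties give
\begin{equation}
\label{posi}
\lm(X-Y)+\lm(Y-X)\leq\lm(X)+\lm(Y).
\end{equation}
The next lemma is standard. Part (iv) is the Bixby--Coullard inequality; see \cite[Lemma~8.5.3]{O11}.

\begin{lemma}
\label{basic}
Let $e$ be neither a loop nor a coloop of $M$, let $N\in\{M\ba e,M/e\}$, and let $X\subseteq E-e$.
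\begin{itemize}
\item[(i)] Both $\lm(X)$ and $\lm(X\cup e)$ belong to $\{\lm_N(X),\lm_N(X)+1\}$.
\item[(ii)] If $X'\subseteq X$, then $\lm(X')-\lm_N(X')\leq\lm(X)-\lm_N(X)$.
\item[(iii)] If $e\in Y\subseteq E$, then $\lm_N(X\cap Y)+\lm(X\cup Y)\leq\lm_N(X)+\lm(Y)$.
\item[(iv)] If $Y\subseteq E-e$, then
$\lm(X\cap Y)+\lm(X\cup Y\cup e)\leq\lm_{M\ba e}(X)+\lm_{M/e}(Y)+1$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\lm_{M\ba e}(X)=r_M(X)+r_M(E-X-e)-r(M)$ and $\lm_{M/e}(X)=r_M(X\cup e)+r_M(E-X)-r(M)-1$. Part (i) is now immediate, and the other parts follow from the submodularity of $r_M$.
\end{proof}

For $K\subseteq E$, the function
\[
\rho_K(X)=\min\{\lm(Y):X\subseteq Y\subseteq K\}
\]
is the rank function of a matroid $L_K$ on $K$ of rank $\lm(K)$ \cite[Lemma~4.6]{GGW07}. This matroid is also used in \cite{LC}. Let $\cl_K$ be its closure operator. A set $Y$ attaining the minimum lies in $\cl_K(X)$. Hence every flat $A$ of $L_K$ satisfies $\lm(A)=\rho_K(A)$ and $L_A=L_K|A$.

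\subsection*{Tangles and breadth}
A {\em tangle of order $k$} in $M$ is a collection $\cT$ of subsets of $E$ such that
\begin{itemize}
\item[(T1)] every $A\in\cT$ has $\lm(A)\leq k-2$;
\item[(T2)] whenever $\lm(A)\leq k-2$, one of $A$ and $E-A$ is in $\cT$;
\item[(T3)] $E$ is not the union of three members of $\cT$; and
\item[(T4)] no member of $\cT$ is the complement of a singleton.
\end{itemize}
Members of $\cT$ are {\em small}, their subsets are {\em weak}, and all other sets are {\em strong}. We use three consequences of the axioms without comment. If $A$ and $E-A$ are both strong, then $\lm(A)\geq k-1$. If $\lm(A)\leq k-2$ and $A$ lies in the union of two small sets, then $A$ is small. If $k\geq 3$, then singletons are small.

The {\em tangle matroid} $M_\cT$ is the rank-$(k-1)$ matroid on $E$ in which $X$ has rank $\min(\{k-1\}\cup\{\lm(A):X\subseteq A\in\cT\})$; see \cite{GGRW06} and \cite[Section~3]{BJOSW}. Thus, when $|Z|\geq k-1$, the restriction $M_\cT|Z$ is spanning and uniform if and only if no small set contains $k-1$ elements of $Z$. In that case $|W\cap Z|\leq\lm(W)$ for every small set $W$. A largest such set $Z$ is a {\em witness} for the breadth of $\cT$. This description shows that a tangle generated by $\cT$ in a minor has breadth at most that of $\cT$.

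We need two results of Brettell et al.\ \cite[Lemma~4.4 and Corollary~7.2]{BJOSW}.

\begin{lemma}
\label{known}
Let $\cT$ be a tangle of order at least four in $M$.
\begin{itemize}
\item[(i)] If $\cT$ generates $\cT'$ in a minor $N$, and $\cT'$ generates $\cT''$ in a minor of $N$, then $\cT$ generates $\cT''$.
\item[(ii)] If $\cT$ is breadth-critical, then $M$ is weakly $4$-connected. In particular, $M$ has no loops or coloops.
\end{itemize}
\end{lemma}

\section{Cells}
\label{cells}

From here to the end of Section~\ref{size}, the matroid $M$ has no loops or coloops. Let $e\in K\subseteq E$ and $N\in\{M\ba e,M/e\}$. A subset $P$ of $K-e$ is an {\em $N$-cell in $K$} if
\[
\lm_N(P)<\rho_K(P\cup e).
\]
We also call $P$ a {\em deletion cell} or a {\em contraction cell} of $e$, according as $N$ is $M\ba e$ or $M/e$.

\begin{lemma}
\label{restrict}
Let $e\in K\subseteq E$ and $N\in\{M\ba e,M/e\}$.
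\begin{itemize}
\item[(i)] If $X\subseteq E-e$, and $\lm(X\cup Y)>\lm_N(X)$ whenever $e\in Y\subseteq K$, then $X\cap K$ is an $N$-cell in $K$.
\item[(ii)] If $P$ is an $N$-cell in $K$ and $e\in K'\subseteq K$, then $P\cap K'$ is an $N$-cell in $K'$. In particular, $\lm_N(P\cap K')<\lm(K')$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), suppose that $(X\cap K)\cup e\subseteq Y\subseteq K$. Lemma~\ref{basic}(iii) gives $\lm_N(X\cap K)=\lm_N(X\cap Y)<\lm(Y)$, as required. For (ii), apply (i) to $P$ and $K'$.
\end{proof}

A cell need not be a flat of $L_K$, and it may span $e$. The next lemma gives two substitutes.

\begin{lemma}
\label{flats}
Let $e\in K\subseteq E$.
\begin{itemize}
\item[(i)] If $P$ is a deletion cell and $Q$ is a contraction cell of $e$ in $K$, then $e\notin\cl_K(P\cap Q)$.
\item[(ii)] If $P$ is a maximal $N$-cell in $K$, where $N\in\{M\ba e,M/e\}$, and $H$ is a flat of $L_K$ avoiding $e$, then $P\cap H$ is a flat of $L_K$.
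\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $A=\cl_K(P\cap Q)$ and suppose that $e\in A$. By Lemma~\ref{restrict}(ii), both $\lm_{M\ba e}(P\cap A)$ and $\lm_{M/e}(Q\cap A)$ are less than $\lm(A)$. By Lemma~\ref{basic}(iv), some subset of $A$ containing $P\cap Q$ has connectivity less than $\lm(A)$. This is impossible, as $\lm(A)=\rho_K(P\cap Q)$.

For (ii), let $B=\cl_K(P\cap H)$. Since $e\notin B$, we have $\lm(B\cup e)>\lm(B)$, so $\lm_N(B)=\lm(B)$. By Lemma~\ref{basic}(ii),
\[
\lm_N(P\cap B)=\lm(P\cap B)\geq\rho_K(P\cap H)=\lm_N(B).
\]
Submodularity now gives $\lm_N(P\cup B)\leq\lm_N(P)$. Thus $P\cup B$ is an $N$-cell, so $B\subseteq P$ and $B=P\cap H$.
\end{proof}

For $B\subseteq K$, let $\Del_K(B)$ be the set of elements $e$ of $\cl_K(B)$ such that $B$ is contained in a deletion cell of $e$ in $K$. Define $\Con_K(B)$ in the same way using contraction cells. The next lemma is in the spirit of the intertwining theorem of Chen and Whittle \cite{CW14}. Their bound is exponential, and we need a polynomial one.

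\begin{lemma}
\label{two}
If $B,B'\subseteq K$ and $\lm(K)=r$, then $|\Del_K(B)\cap\Con_K(B')|\leq 2r^2$.
\end{lemma}

\begin{proof}
Call $U$ {\em $B$-tight} if $B\subseteq U\subseteq K$ and $\lm(U)=\rho_K(B)$. The set $\cl_K(B)$ is $B$-tight and, by submodularity, so are unions and intersections of $B$-tight sets.

For $e\in\Del_K(B)$, let $X_e$ be the smallest $B$-tight set containing $e$, and let $P$ be a deletion cell of $e$ containing $B$. By Lemma~\ref{restrict}(ii), $\lm_{M\ba e}(P\cap X_e)<\rho_K(B)$, so $P\cap X_e$ and $(P\cap X_e)\cup e$ are both $B$-tight. Hence $P\cap X_e=X_e-e$. It follows that $|X_f|<|X_e|$ for all $f\in\Del_K(B)\cap(X_e-e)$.

Order $\Del_K(B)$ so that $|X_e|$ is non-decreasing, and let $U(e)$ be the union of the sets $X_f$ over all $f$ up to and including $e$. These sets are nested, and $U(e)$ meets $\Del_K(B)$ in the initial segment ending at $e$. Both $U(e)$ and $U(e)-e$ are $B$-tight. By Lemma~\ref{basic}(ii), $\lm_{M\ba e}(U(e)-e)=\rho_K(B)-1$, so $U(e)-e$ is a deletion cell of $e$. Dually, we obtain an ordering of $\Con_K(B')$ and $B'$-tight sets $V(e)$ with the corresponding properties.

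Suppose that the lemma fails. By the Erd\H{o}s--Szekeres theorem \cite{ES}, the two orderings agree on some $r+1$ elements or are opposite on some $2r+1$ elements. In the first case, Lemma~\ref{flats}(i) shows that none of the $r+1$ elements is spanned in $L_K$ by its predecessors among them. This is impossible, as $L_K$ has rank $r$.

So let $e_1,\ldots,e_m$, where $m=2r+1$, be increasing in the first ordering and decreasing in the second. Put $U_i=U(e_i)$ and $V_i=V(e_i)$, and let $U_0=U_1-e_1$ and $V_{m+1}=V_m-e_m$. For $0\leq i\leq m$, let $A_i=U_i-V_{i+1}$.

Take $i\geq 1$ and write $e=e_i$. Since $e\in A_i\subseteq U_i$, Lemma~\ref{restrict}(ii) gives $\lm_{M\ba e}(A_i-e)<\lm(A_i)$. Also $\lm_{M/e}(E-V_i)=\lm_{M/e}(V_i-e)<\lm(V_i)$. By Lemma~\ref{basic}(iv) and symmetry,
\[
\lm(U_i-V_i)+\lm(V_i-A_i)<\lm(A_i)+\lm(V_i).
\]
As $V_i-A_i$ contains $B'$, we deduce that $\lm(U_i-V_i)<\lm(A_i)$. Now $A_{i-1}$ is the intersection of $U_i-V_i$ with the $B$-tight set $U_{i-1}$, so $\lm(A_{i-1})\leq\lm(U_i-V_i)$ by submodularity. Therefore $\lm(A_0)<\cdots<\lm(A_m)$, and $\lm(A_m)\geq 2r+1$. But $\lm(A_m)\leq\lm(U_m)+\lm(V_{m+1})\leq 2r$ by \eqref{posi}.
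\end{proof}

A set $K$ is {\em $q$-cellular} if, for every $e\in K$ and each $N\in\{M\ba e,M/e\}$, the set $K-e$ is the union of $q$, not necessarily distinct, $N$-cells in $K$. By Lemma~\ref{restrict}(ii), subsets of $q$-cellular sets are $q$-cellular.

\section{Small Sets of a Breadth-Critical Tangle}
\label{small}

In this section, $\cT$ is a breadth-critical tangle of order $k\geq 4$ in $M$, the set $Z$ is a witness for its breadth, and $W\in\cT$. The orientation used in the next proof is adapted from \cite[Section~4]{BJOSW}.

\begin{lemma}
\label{obstruct}
Let $e\in W-Z$ and $N\in\{M\ba e,M/e\}$. Then
\begin{itemize}
\item[(i)] $W-e=P_1\cup P_2$, where $P_1$ is an $N$-cell in $W$ and $P_2-Z$ is an $N$-cell in $W-Z$; or
\item[(ii)] $|Z|\leq 3k-6$ and $W-e=P_1\cup P_2\cup P_3$, where each $P_i$ is an $N$-cell in $W$.
\end{itemize}
Consequently, $W-Z$ is $3$-cellular, and it is $2$-cellular if $|Z|\geq 3k-5$.
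\end{lemma}

\begin{proof}
The words small, weak and strong refer to $\cT$. Suppose first that $E-e$ has a partition $(X,X')$ with $\lm_N(X)\leq k-2$ such that $X-W$ and $X'-W$ are strong. If $e\in Y\subseteq W$, then $X\cup Y$ and its complement are strong, so $\lm(X\cup Y)\geq k-1$. By Lemma~\ref{restrict}, $X\cap W$ is an $N$-cell in $W$. So is $X'\cap W$, and (i) holds. We may therefore assume that
\[
\cT_N=\{X\subseteq E-e:\lm_N(X)\leq k-2\text{ and $X-W$ is weak}\}
\]
satisfies (T1) and (T2) in $N$.

Suppose next that some $X\in\cT_N$ contains $k-1$ elements of $Z$, and let $X'=E-e-X$. Then $X\cap Z$ is strong and, by (T3), so is $X'-W$. Hence $\lm(X\cup Y)\geq k-1$ whenever $e\in Y\subseteq W$, and $\lm(X'\cup Y)\geq k-1$ whenever $e\in Y\subseteq W-Z$. By Lemma~\ref{restrict}, (i) holds with $P_1=X\cap W$ and $P_2=X'\cap W$. So we may assume that every member of $\cT_N$ has at most $k-2$ elements of $Z$.

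\begin{sublemma}
There are members $X_1,X_2,X_3$ of $\cT_N$ whose union is $E-e$.
\end{sublemma}

\begin{proof}
Otherwise $\cT_N$ satisfies (T3). It contains all singletons, so it is a tangle. It also contains $A-e$ for all $A\in\cT$, and each of its members lies in the union of two such sets. Thus every tangle of order $k$ in $N$ that contains these sets contains $\cT_N$, and so equals it. Hence $\cT$ generates $\cT_N$. But $\cT_N$ has breadth at least $|Z|$, and $\cT$ is breadth-critical.
\end{proof}

It follows that $|Z|\leq 3k-6$. Choose $X_1,X_2,X_3$ to minimise $\sum_i\lm_N(X_i)$. If (ii) fails, then, by Lemma~\ref{restrict}(i), we may assume that $\lm(A)\leq\lm_N(X_1)$ for some $A=X_1\cup Y$ with $e\in Y\subseteq W$. Then $A-e\in\cT_N$, and minimality gives $\lm_N(A-e)=\lm(A)=\lm_N(X_1)$.

Take $i\in\{2,3\}$. We have $\lm_N(A-e-X_i)\geq\lm_N(A-e)$, as otherwise $A-e-X_i$ would be a better choice than $X_1$. By \eqref{posi}, $\lm_N(X_i-A)\leq\lm_N(X_i)\leq k-2$. Since $\lm_N(E-A)=\lm(E-A)$, Lemma~\ref{basic}(ii) gives $\lm(X_i-A)\leq k-2$. Now each of $A$, $X_2-A$ and $X_3-A$ has connectivity at most $k-2$ in $M$ and lies in the union of $W$ and a small set. So these three sets are small, contradicting (T3).

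The final assertion follows from Lemma~\ref{restrict}(ii).
\end{proof}

Li and Chen \cite{LC} also work with a set that avoids a witness. Simply discarding $Z$ may double the connectivity of $W$, which would square our bound. The next lemma avoids this at a subexponential cost.

\begin{lemma}
\label{avoid}
Suppose that $\lm(W)=t\geq 1$, and let $m=4(2t+1)^2(8t^2+1)$. There is a subset $K$ of $W-Z$ such that $\lm(K)\leq t$ and
\[
|W-Z|\leq(4m^3)^{1+\log_{3/2}t}\,(|K|+m).
\]
\end{lemma}

\begin{proof}
Let $\eta=1/(4m^3)$, and write $\|X\|=|X-Z|$. Let $W_0=W-Z$. As $|W\cap Z|\leq t$, we have $\lm(W_0)\leq 2t$.

\begin{sublemma}
\label{thin}
Suppose that $K\subseteq W$, that $\lm(K)\leq t$, and that $\|K\|=n\geq m$. Then $K$ has a subset $K'$ with $\lm(K')\leq t$, with $|K'\cap Z|\leq\frac23|K\cap Z|$, and with $\|K'\|\geq\eta n$.
\end{sublemma}

\begin{proof}
Assume not. Call a subset of $K$ {\em light} if its connectivity is at most $t$. We first show that light sets are almost nested:
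\begin{equation}
\label{nested}
\text{if $P$ and $Q$ are light and $\|P\|\leq\|Q\|$, then $\|P-Q\|<\eta n$.}
\end{equation}
This is clear if $\|P\|<\eta n$. Otherwise each of $P$ and $Q$ contains more than two thirds of $K\cap Z$, so each of $P-Q$ and $Q-P$ contains less than one third. One of these differences is light by \eqref{posi}, and so has fewer than $\eta n$ elements outside $Z$. As $\|P-Q\|\leq\|Q-P\|$, we obtain \eqref{nested}.

Let $e\in K-Z$ and $N\in\{M\ba e,M/e\}$. By Lemmas~\ref{restrict}(ii) and~\ref{basic}(i), every $N$-cell in $W$ meets $K$ in a light set. Apply Lemma~\ref{obstruct} and put $P_e=P_1\cap K$. In case (i), put $R_e=\emptyset$. In case (ii), label so that $\|P_2\cap K\|\leq\|P_3\cap K\|$, and put $R_e=(P_2-P_3)\cap K$. Then $P_e$ is light, $\|R_e\|<\eta n$, and each of
\[
P_e-Z\quad\text{and}\quad K-(Z\cup P_e\cup R_e\cup e)
\]
lies in an $N$-cell in $W_0$. We have one such system of sets $P_e,R_e$ for deletion and another for contraction.

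There is an $m$-element subset $S$ of $K-Z$ such that, in both systems and for all distinct $e,f,x\in S$,
\begin{equation}
\label{sample}
x\notin R_e,\quad\text{and}\quad x\notin P_e-P_f\ \text{ if }\ \|P_e\|\leq\|P_f\|.
\end{equation}
To see this, choose a sequence of $m$ distinct elements uniformly at random. There are fewer than $2m^3$ conditions, and each fails with probability at most $\eta n/(n-2)\leq 2\eta$.

We claim that every subset of $S$ of size $2(2t+1)p$ contains $p$ elements of some set $\Del_{W_0}(B)$. Using the deletion system, list the subset as $e_1,e_2,\ldots$ with $\|P_{e_i}\|$ non-decreasing. Call $e_l$ {\em early} if $e_l\in P_{e_j}$ for all $j>l$. If $e_l$ is not early, then, by \eqref{sample}, $e_l\notin P_{e_i}\cup R_{e_i}$ for all $i<l$. Take either the early elements in order or the others in reverse order. This gives a sequence of length $(2t+1)p$ in which the predecessors of each term lie in a single deletion cell of that term in $W_0$. Cut the sequence into $2t+1$ blocks of length $p$. As $L_{W_0}$ has rank at most $2t$, some block is spanned by the set $B$ of terms that precede it. This block lies in $\Del_{W_0}(B)$, proving the claim.

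The same claim holds for contraction. Applying the two in turn, we find $8t^2+1$ elements in a set $\Del_{W_0}(B)\cap\Con_{W_0}(B')$. This contradicts Lemma~\ref{two}.
\end{proof}

Start with $K=W$, and apply (\ref{thin}) until $K\cap Z=\emptyset$ or $\|K\|<m$. This takes at most $1+\log_{3/2}t$ steps. In the first case the final set satisfies the lemma, and in the second case the empty set does.
\end{proof}

\section{Covers of Spread Sets}
\label{covers}

In this section and the next, $q\in\{2,3\}$ and $K$ is a $q$-cellular set. Rank, closure and flats refer to $L_K$, and we drop the subscript $K$. For each $e\in K$, fix maximal deletion cells $P_{e,1},\ldots,P_{e,q}$ with union $K-e$, and maximal contraction cells $Q_{e,1},\ldots,Q_{e,q}$ with the same union. By Lemma~\ref{flats}(i), the $q^2$ flats $\cl(P_{e,i}\cap Q_{e,j})$ avoid $e$ and have union $K-e$. So $L_K$ is loopless and, by induction on rank,
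\begin{equation}
\label{crude}
|X|\leq 10^{\rho(X)}\quad\text{for all }X\subseteq K.
\end{equation}

Let $F$ be a nonempty subset of $K$. By flats and hyperplanes {\em of $F$} we mean those of $L_K|F$. The {\em corank} in $F$ of a subset $X$ is $\rho(F)-\rho(X)$. A {\em cover} of $F$ is a set of at most $q$ proper flats of $F$ whose union is $F$, and $\cov(F)$ is the number of covers.

Let $\gamma=q-\eps$, where $\eps>0$ is a sufficiently small absolute constant. In this section, $o(1)$ denotes a quantity whose absolute value is bounded by a function of $\eps$ alone that tends to zero with $\eps$. Say that $F$ is {\em spread} if, for all $i$, every subset of corank $i$ in $F$ has at most $\gamma^{-i}|F|$ elements. By maximising $|F|\gamma^{-\rho(F)}$, we see that every nonempty subset $X$ of $K$ has a spread subset $F$ with
\begin{equation}
\label{get-spread}
|F|\geq|X|\,\gamma^{\rho(F)-\rho(X)}.
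\end{equation}
Extremal choices of this kind are familiar from work on dense matroids, such as \cite{GN10}, and on sunflowers \cite{ALWZ}, from which the name is taken.

When a spread set $F$ is understood, we call $\mu(X)=|X|/|F|$ the {\em measure} of a subset $X$. The following observation is used repeatedly: if $X\subseteq Y\subseteq F$, where $Y$ has corank at least $i$ and $\mu(X)>\gamma^{-i-1}$, then $X$ spans $Y$. A hyperplane $H$ of $F$ is {\em dense} if $\mu(H)\geq 1/q-1/100$.

\begin{lemma}
\label{dense}
Let $F$ be spread.
\begin{itemize}
\item[(i)] Every cover of $F$ consists of $q$ dense hyperplanes, each of measure $1/q+o(1)$. The set of elements lying in more than one of them has measure at most $\eps$.
\item[(ii)] Distinct covers of $F$ have no common member.
\item[(iii)] A subset of corank $i$ in $F$ lies in at most $5^i$ dense hyperplanes.
\end{itemize}
\end{lemma}

\begin{proof}
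Proper flats have measure at most $1/\gamma$. So each member of a cover has measure at least $1-(q-1)/\gamma$, which exceeds $\gamma^{-2}$, and the overlaps have measure at most $q/\gamma-1\leq\eps$. This proves (i).

Suppose that two covers share a member, and let $H$ be another member of the first. By (i), some member $H'$ of the second has $\mu(H\cap H')\geq 1/(q(q-1))-o(1)>\gamma^{-2}$. Thus $H=H'$, and (ii) follows.

Part (iii) is clear for $i\leq 1$. Let $X$ be a flat of $F$ of corank $i\geq 2$. A dense hyperplane $H$ containing $X$ has $\mu(H-X)\geq 1/q-1/100-\gamma^{-2}\geq 1/5$. By induction, each element of $F-X$ is in at most $5^{i-1}$ such hyperplanes. So there are at most $5^i$ of them.
\end{proof}

In an affine geometry over $GF(q)$, passing to a hyperplane divides the number of covers by about $q$. Cellular sets behave very differently, and this is what brings the base of our bound below $q$.

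\begin{lemma}
\label{key}
For each $\theta\in(0,1)$, there is an integer $h=h(\theta)$ such that every spread set $F$ with $\cov(F)\geq h$ has a hyperplane $J$ with
\[
|J|\geq(1-\theta)|F|/q\quad\text{and}\quad\cov(F)\leq\cov(J)+1.
\]
\end{lemma}

\begin{proof}
Let $l=\lceil\eps^{-1/2}\rceil$, and choose $h\geq l$ with $\gamma^{-\log_5h}\leq\theta/2$. For $x\in F$, let $A(x)$ be the intersection of the dense hyperplanes containing $x$. By Lemma~\ref{dense}, there are at least $h$ of these hyperplanes, so $A(x)$ has corank at least $\log_5h$ and measure at most $\theta/2$. By double counting, at least half of the elements $e$ of $F$ satisfy
\begin{equation}
\label{near}
\mu(\{x\in F:e\in A(x)\})\leq\theta.
\end{equation}
Take $l$ distinct covers of $F$. As $l\eps<1/2$, we can choose $e$ satisfying \eqref{near} that lies in only one member of each. We thus obtain distinct hyperplanes $H_1,\ldots,H_l$, each avoiding $e$ and of measure $1/q+o(1)$.

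Let $f$ be the average of the indicator functions of any $\lceil\sqrt l\,\rceil$ of these hyperplanes. Its mean is $1/q+o(1)$, and its mean square is at most $l^{-1/2}+\gamma^{-2}$. Hence the mean of $|f-1/q|$ is at most some $\xi=o(1)$. It follows that, for each $X\subseteq F$, all but at most $2\lceil\sqrt l\,\rceil$ of the hyperplanes $H_i$ satisfy
\[
|\mu(X\cap H_i)-\mu(X)/q|\leq\xi.
\]
Call these hyperplanes {\em typical for $X$}. As $l$ is large, for any $q+1$ sets there is an $H_i$ that is typical for them all.

Let $P_i=P_{e,i}\cap F$ and $Q_i=Q_{e,i}\cap F$. Say that the family $(P_i)$ is {\em degenerate} if some $P_i$ has measure greater than $0.99$, and similarly for $(Q_i)$. What we prove for one family holds also for the other. Let $H$ be a hyperplane of $F$ that avoids $e$ and lies in no $P_i$. By Lemma~\ref{flats}(ii) applied to $\cl(H)$, the sets $P_i\cap H$ are flats of $F$ properly contained in $H$. They have corank at least two and union $H$, so
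\begin{equation}
\label{even}
\mu(H)-(q-1)\gamma^{-2}\leq\mu(P_i\cap H)\leq\gamma^{-2}\quad\text{for all }i.
\end{equation}

\begin{sublemma}
\label{approx}
If $(P_i)$ is not degenerate, then $F$ has hyperplanes $J_1,\ldots,J_q$, each of measure $1/q+o(1)$, such that $\mu(P_i\mathbin\triangle J_i)=o(1)$ for all $i$.
\end{sublemma}

\begin{proof}
Let $P$ be one of $P_1,\ldots,P_q$. We choose $H$, $H'$ and $H''$ in turn from $H_1,\ldots,H_l$, each typical for all of $P_1,\ldots,P_q$. Such a hyperplane lies in no $P_i$, since otherwise $\mu(P_i)=1-o(1)$. By \eqref{even}, it meets $P$ in a set of measure $q^{-2}+o(1)$, and this set has corank at least two. In particular, $\mu(P)=1/q+o(1)$.

Having chosen $H$, choose $H'$ to be typical for $P\cap H$ as well. Then $P\cap H\cap H'$ has measure $q^{-3}+o(1)$, and hence corank at most three. By submodularity, the closure $J$ in $F$ of $P\cap(H\cup H')$ has corank at least one. Moreover, $\mu(P\cap J)\geq 2q^{-2}-q^{-3}-o(1)$.

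Choose $H''$ to be typical for $P\cap J$ as well. Then
\[
\mu(P\cap J\cap H'')\geq(2-1/q)q^{-3}-o(1)>\gamma^{-3},
\]
so $P\cap J\cap H''$ spans $P\cap H''$. Thus $P\cap H''\subseteq J$, and typicality gives $\mu(P\cap J)=1/q+o(1)$. Since $\mu(J)\leq 1/\gamma$, the flat $J$ is a hyperplane with the required properties.
\end{proof}

\begin{sublemma}
\label{miss}
One of the two families is not degenerate and has the property that its hyperplanes from {\rm(\ref{approx})} all avoid $e$.
\end{sublemma}

\begin{proof}
By Lemma~\ref{flats}(i), no set $P_i\cap Q_j$ spans $e$. If both families were degenerate, one of these sets would have measure greater than $0.98$ and would span $F$. So we may assume that $(P_i)$ is not degenerate, and then that $e\in J_1$.

No set $P_1\cap Q_j\cap J_1$ spans $J_1$, so each has measure at most $\gamma^{-2}$. These $q$ sets have union $P_1\cap J_1$, so each has measure $q^{-2}+o(1)$. It follows that $(Q_j)$ is not degenerate, and that its hyperplanes $J'_1,\ldots,J'_q$ all differ from $J_1$. Now $P_1\cap Q_j\cap J_1\cap J'_j$ has measure $q^{-2}+o(1)$, so it spans $J_1\cap J'_j$. Hence $e\notin J'_j$ for all $j$.
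\end{proof}

We may assume that $(P_i)$ is the family given by (\ref{miss}). Thus $J_1\cup\cdots\cup J_q$ avoids $e$ and has measure $1-o(1)$. The next claim sharpens this estimate.

\begin{sublemma}
\label{swallow}
Every dense hyperplane $H$ avoiding $e$ is contained in $J_1\cup\cdots\cup J_q$.
\end{sublemma}

\begin{proof}
If $H\subseteq P_i$ for some $i$, then $\mu(H\cap J_i)>\gamma^{-2}$, so $H=J_i$. Otherwise, for each $i$, \eqref{even} gives $\mu(P_i\cap H\cap J_i)\geq q^{-2}-1/100-o(1)>\gamma^{-3}$. As $P_i\cap H$ has corank at least two, it is contained in $J_i$.
\end{proof}

By (\ref{swallow}), an element $x$ of $F$ lying in no $J_i$ has $e\in A(x)$. So, by \eqref{near}, the largest of the hyperplanes $J_i$ has measure at least $(1-\theta)/q$. Let $J$ be this hyperplane.

At most one cover of $F$ has $J$ as a member. Every other cover gives a cover of $J$ when its members are intersected with $J$. It remains to show that this map is injective. Suppose that distinct covers $\{G_1,\ldots,G_q\}$ and $\{G'_1,\ldots,G'_q\}$ have the same image, and put $G_{ab}=G_a\cap G'_b$. By Lemma~\ref{dense}(ii), these $q^2$ flats have corank at least two. Their union is $F$, so each has measure $q^{-2}+o(1)$ and corank exactly two. By Lemma~\ref{dense}(i), any two of them meet in a set of measure $o(1)$. For some $a$ and $b$, we have $G_a\cap J=G'_b\cap J$, where this set has measure at least $\mu(J)/q>\gamma^{-3}$. It therefore spans $G_{ab}$, and so $G_{ab}\subseteq J$.

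Now consider any $a,b,i$ with $G_{ab}\subseteq J_i$, and let $b'\neq b$. We show that $G_{ab'}$ also lies in one of $J_1,\ldots,J_q$. This is clear if $G_a=J_i$. Otherwise $G_a\cap J_i=G_{ab}$, so $\mu(G_{ab'}\cap J_i)=o(1)$. Then, for some $j\neq i$,
\[
\mu(G_{ab'}\cap J_j)\geq\frac{q^{-2}-o(1)}{q-1}>\gamma^{-3},
\]
and $G_{ab'}\subseteq J_j$. The same argument allows us to change the first index. Hence every $G_{ab}$ lies in one of $J_1,\ldots,J_q$. This is a contradiction, as some $G_{ab}$ contains $e$.
\end{proof}

From now on $\eps$ is fixed. For $X\subseteq K$, put $d(X)=|X|q^{-\rho(X)}$, and let $\kappa=\log_{125}(q/\gamma)$, so that $\kappa>0$. Iterating the last lemma shows that a set with many covers has a subset on which $d$ is much larger.

\begin{lemma}
\label{gain}
Let $\theta\in(0,1)$ and $h=h(\theta)$. Every spread set $F$ of rank at most $r$ has a subset $F'$ with
\[
d(F')\geq(1-\theta)^r\left(\frac{\cov(F)}{h+r}\right)^{\kappa}d(F).
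\]
\end{lemma}

\begin{proof}
Let $F_0=F$. Given a spread set $F_j$ with $\cov(F_j)\geq h$, take its hyperplane $J$ from Lemma~\ref{key}, and let $F_{j+1}$ be a spread subset of $J$ as in \eqref{get-spread}. With $b_j=\rho(J)-\rho(F_{j+1})$, we have
\[
d(F_{j+1})\geq(1-\theta)(q/\gamma)^{b_j}d(F_j).
\]
We claim that $\cov(F_j)\leq 125^{b_j}(\cov(F_{j+1})+1)$. If $b_j=0$, then $F_{j+1}=J$, and this is given by Lemma~\ref{key}. Say $b_j\geq 1$. By Lemma~\ref{dense}, at most $5^{b_j+1}$ covers of $F_j$ have a member containing $F_{j+1}$. Every other cover of $F_j$ induces a cover of $F_{j+1}$. The members of the latter are hyperplanes of $F_{j+1}$, and so have corank $b_j+2$ in $F_j$. Thus each cover of $F_{j+1}$ is induced at most $5^{b_j+2}$ times. As $5^{b_j+2}\leq 125^{b_j}$, the claim holds.

After at most $r$ steps we reach a set $F'$ with $\cov(F')<h$. With $b=\sum_jb_j$, we obtain $\cov(F)\leq 125^b(h+r)$ and $d(F')\geq(1-\theta)^r125^{\kappa b}d(F)$. The lemma follows.
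\end{proof}

\section{The Size of a Cellular Set}
\label{size}

We now find a spread set with many covers. Let $\gamma_1=q-\eps/2$.

\begin{lemma}
\label{many}
There are absolute constants $\delta>0$ and $r_0$ with the following property. Suppose that $K$ has rank $r\geq r_0$, that $|K|\geq\gamma_1^{r-1}$, and that, for all $i$, each subset of corank $i$ in $K$ has at most $\gamma_1^{-i}|K|$ elements. Then $K$ has a spread subset $F$ with $d(F)\geq d(K)/(2q^3)$ and $\cov(F)\geq 2^{\delta r}$.
\end{lemma}

\begin{proof}
Fix an integer $g$ with $(\gamma_1/\gamma)^{g-2}\geq 2q^3$. Let $n=|K|$ and $\Lambda=2^{r/(10qg)}$. We assume throughout that $r$ is large, and we note that $n\geq 1.9^{r-1}$.

\begin{sublemma}
\label{half}
After dualising $M$ if necessary, there is a subset $S$ of $K$ with $|S|\geq n/2$ such that $|S\cap\Del(B)|\leq 2r\sqrt n$ for all $B\subseteq K$.
\end{sublemma}

\begin{proof}
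Take a maximal collection of disjoint sets, each of size at least $r\sqrt n$ and each contained in a set of the form $\Del(B)$. If their union has at most $n/2$ elements, let $S$ be its complement in $K$. Otherwise let $S$ be the union. The collection has at most $\sqrt n/r$ members, so, by Lemma~\ref{two}, $|S\cap\Con(B)|\leq 2r\sqrt n$ for all $B$. Dualising preserves $L_K$ and interchanges the two kinds of cell.
\end{proof}

For $B\subseteq K$, let $w(B)=\max\{0,\rho(B)-r+g\}$. Choose subsets $B_1,\ldots,B_q$ of $K$ to maximise $|R|\Lambda^{w(B_1)+\cdots+w(B_q)}$, where
\[
R=\{e\in S:B_i\subseteq P_{e,i}\text{ for all }i\}.
\]
We may assume that $B_i=\emptyset$ whenever $w(B_i)=0$. Comparing with the choice in which every $B_i$ is empty, we see that $|R|\geq\Lambda^{-qg}n/2>2qr\sqrt n$. Maximality also gives the following.

\begin{sublemma}
\label{rare}
If $w(B_i\cup X)>w(B_i)$, then $X\subseteq P_{e,i}$ for at most $|R|/\Lambda$ elements $e$ of $R$.
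\end{sublemma}

Let $U=K-\bigcup_i\cl(B_i)$. Since $R\cap\cl(B_i)\subseteq\Del(B_i)$, it follows from (\ref{half}) that $U$ contains some element $x$. For some $i$, we have $x\in P_{e,i}$ for at least $(|R|-1)/q$ elements $e$ of $R$. By (\ref{rare}), $w(B_i\cup x)=w(B_i)$. As $x\notin\cl(B_i)$, this forces $w(B_i)=0$, so $B_i$ and $\cl(B_i)$ are empty. The other $q-1$ flats $\cl(B_j)$ avoid $x$ and so are proper. Hence
\[
|U|\geq\bigl(1-(q-1)/\gamma_1\bigr)n\geq n/(2q)+1.
\]

\begin{sublemma}
\label{outside}
There is a flat $H$ with $|U\cap H|\geq n/(2q^3)$ and $|R-H|\geq|R|/(4r)$.
\end{sublemma}

\begin{proof}
Choose $R'\subseteq R$ to maximise $|R'|(1-1/r)^{\rho(R')}$. Then $|R'|\geq|R|/4$. Take $e\in R'$. One of the flats $H=\cl(P_{e,i}\cap Q_{e,j})$ contains at least $(|U|-1)/q^2$ elements of $U$. As $e\notin H$, we have $\rho(R'\cap H)<\rho(R')$, so $|R'\cap H|\leq(1-1/r)|R'|$.
\end{proof}

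Let $F$ be a spread subset of $U\cap H$ as in \eqref{get-spread}, and let $c$ be its corank in $K$. Then
\[
\gamma^{-c}n/(2q^3)\leq|F|\leq\gamma_1^{-c}n.
\]
Thus $c\leq g-2$ and $d(F)\geq d(K)/(2q^3)$.

Form a list consisting of $F$ and one member of each cover of $F$. Every set $X$ on the list lies in $U$ and has rank greater than $r-g$. So $w(B_i\cup X)>w(B_i)$ for all $i$. By (\ref{rare}), there are at most $q|R|/\Lambda$ elements $e$ of $R$ for which $X$ lies in one of $P_{e,1},\ldots,P_{e,q}$.

On the other hand, take $e\in R-H$. By Lemma~\ref{flats}(ii), the sets $P_{e,i}\cap F$ are flats of $F$, and their union is $F$. Either one of them is $F$ or they form a cover, so one of them is on the list. Therefore
\[
|R|/(4r)\leq(\cov(F)+1)\,q|R|/\Lambda.
\]
The lemma follows with $\delta=1/(20qg)$.
\end{proof}

\begin{theorem}
\label{cellular}
For $q\in\{2,3\}$, there are constants $C_q$ and $\alpha_q\in(1,q)$ such that every $q$-cellular set $K$ in a matroid without loops or coloops satisfies $|K|\leq C_q\alpha_q^{\lm(K)}$.
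\end{theorem}

\begin{proof}
Choose $\theta\in(0,1)$ and $\alpha_q\in(\gamma_1,q)$ such that
\begin{equation}
\label{choice}
q/\alpha_q<(1-\theta)2^{\delta\kappa}.
\end{equation}
We may assume that $K$ is nonempty. A subset $A$ of $K$ maximising $|A|\alpha_q^{-\rho(A)}$ is a flat, so $L_A=L_K|A$, and $A$ is $q$-cellular. It suffices to bound this maximum, so we may assume that $A=K$. Let $r=\lm(K)$. By \eqref{crude}, it is enough to bound $r$ by a constant.

Suppose that $r\geq r_0$. Comparison with a singleton gives $|K|\geq\alpha_q^{r-1}$. Also, a subset $X$ of corank $i$ has $|X|\leq\alpha_q^{-i}|K|$, and hence $d(X)\leq(q/\alpha_q)^rd(K)$. Thus Lemma~\ref{many} applies. Applying Lemma~\ref{gain} to the resulting set $F$, we obtain
\[
\left(\frac q{\alpha_q}\right)^r\geq\frac{(1-\theta)^r}{2q^3}\left(\frac{2^{\delta r}}{h(\theta)+r}\right)^\kappa.
\]
By \eqref{choice}, this fails for all sufficiently large $r$.
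\end{proof}

\section{Proof of the Main Theorem}
\label{proof}

Fix $\alpha\in(\alpha_3,3)$ and $\beta\in(\alpha_2,2)$.

\begin{theorem}
\label{critical}
There is a constant $C$ such that, if $\cT$ is a breadth-critical tangle of order $k\geq 4$ in a matroid $M$ and $W\in\cT$, then $|W|\leq C\alpha^{\lm(W)}$. If $\cT$ has breadth at least $3k-5$, then $|W|\leq C\beta^{\lm(W)}$.
\end{theorem}

\begin{proof}
Let $t=\lm(W)$. By Lemma~\ref{known}(ii), $M$ is connected and has no loops or coloops. If $t=0$, then $W=\emptyset$, so assume that $t\geq 1$. Let $Z$ be a witness for the breadth of $\cT$. Put $q=2$ if $|Z|\geq 3k-5$, and $q=3$ otherwise. Take $K$ and $m$ from Lemma~\ref{avoid}. By Lemma~\ref{obstruct}, $K$ is $q$-cellular. Since $|W\cap Z|\leq t$, Theorem~\ref{cellular} gives
\[
|W|\leq t+(4m^3)^{1+\log_{3/2}t}\,(C_q\alpha_q^t+m).
\]
As $m$ is a polynomial in $t$, the right-hand side is at most $2^{O(\log^2(2t))}\alpha_q^t$. The theorem follows.
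\end{proof}

Corollary~\ref{conj} is immediate, since $C\alpha^t\leq(3^t-1)/2$ for all large $t$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $N$ be a minimal minor of $M$ in which $\cT$ generates a tangle $\cT'$ of the same breadth. Such a minor exists, as $\cT$ generates itself in $M$. Generating a tangle in a minor cannot increase breadth, so, by Lemma~\ref{known}(i), $\cT'$ is breadth-critical. Now apply Lemma~\ref{known}(ii) and Theorem~\ref{critical}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sets}]
By \cite[Lemma~3.7]{BJOSW}, a $k$-connected set of size $n\geq 3k-5$ gives a tangle of order $k$ and breadth at least $n$. Take $N$ and $\cT'$ from Theorem~\ref{main}. The tangle matroid of $\cT'$ has a $U_{k-1,n}$-restriction. By \cite[Lemma~3.6]{BJOSW}, the ground set of such a restriction is $k$-connected in $N$.
\end{proof}

\section{Discussion}
\label{discussion}

Theorem~\ref{cellular} has a consequence that does not mention connectivity. Suppose that, in a rank-$r$ matroid, the complement of each element is a union of $q$ flats. Induction on rank shows that there are at most $(q^r-1)/(q-1)$ elements; see Dao, Dhar, {\L}aba and Lund \cite{DDLL} and, for $q=3$, also \cite{LC}. When $q=3$, this is the same function as in the conjecture of \cite{BJOSW}. It too can be improved exponentially.

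\begin{corollary}
Let $q\in\{2,3\}$, and let $L$ be a matroid of rank $r\geq 1$ in which $E(L)-e$ is a union of $q$ flats for every element $e$. Then $|E(L)|\leq C_q\alpha_q^r$.
\end{corollary}

\begin{proof}
Let $K=E(L)$, and obtain $M$ from $L$ by $r+1$ successive free extensions. Then $M$ has no loops or coloops, and $\lm(X)=r_L(X)$ for all $X\subseteq K$. Each flat of $L$ avoiding $e$ is a deletion cell of $e$ in $K$, while $K-e$ is a contraction cell. So $K$ is $q$-cellular.
\end{proof}

Our constants could be computed, but the proof gives values of $\alpha$ and $\beta$ very close to $3$ and $2$, and a very large $t_0$. The remaining cases of \cite[Conjecture~11.2]{BJOSW} therefore seem to call for other methods. The first asks whether a small set of connectivity three in a breadth-critical tangle can have more than thirteen elements when its complement does too. It would also be interesting to determine the best bases in Theorem~\ref{main}, and to decide whether tangles of small breadth really require a larger base than those of large breadth.

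\end{document}
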